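\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,mathtools}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\D}{\mathbb D}

\DeclarePairedDelimiter{\abs}{\lvert}{\rvert}
\DeclarePairedDelimiter{\norm}{\lVert}{\rVert}

\title[Partial fractions and Korenblum's constant]
{Partial fractions and an elementary lower bound for Korenblum's constant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 30H20; Secondary 30C80, 46B70}
\keywords{Bergman space, Korenblum's maximum principle,
Korenblum's constant, partial fractions}

\begin{document}

\begin{abstract}
We give a short proof that Korenblum's maximum principle holds in the
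Bergman space $A^2(\D)$ with radius $1/2$.  By Parseval's identity and
the Cauchy--Schwarz inequality, a radius $c$ is admissible whenever the
sequence $k+1$ is a positive combination of sequences
$1/(1+pc^{2k})$ with $p\geq0$.  For $c=1/2$ we read off such a
combination from the partial fraction expansion of one infinite product.
This contains Wikstr\"om's bound $c_2\geq0.4263$, whose earlier proofs
are computer-assisted.  The only numerical estimate needed here is
$\frac58+\frac13<1$.
\end{abstract}

\maketitle

\section{Introduction}

Write $\D$ for the open unit disk.  A holomorphic function
$f(z)=\sum_{k\geq0}a_kz^k$ on $\D$ belongs to the Bergman space
$A^2(\D)$ when
\[
    \norm{f}_{A^2}^2=\frac1\pi\int_{\D}\abs{f(z)}^2\,dx\,dy
    =\sum_{k\geq0}\frac{\abs{a_k}^2}{k+1}
\]
is finite.  Call $c\in(0,1)$ \emph{admissible} if
$\norm{f}_{A^2}\leq\norm{g}_{A^2}$ for every pair $f,g\in A^2(\D)$ with
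\begin{equation}\label{eq:domination}
    \abs{f(z)}\leq\abs{g(z)},\qquad\text{for $c<\abs{z}<1$}.
\end{equation}
Korenblum's maximum principle is the statement that admissible radii
exist, and their supremum $c_2$ is Korenblum's constant.

Hayman~\cite{Hayman1999} established the principle, settling a
conjecture of Korenblum~\cite{Korenblum1991}.  Work of
Hinkkanen~\cite{Hinkkanen1999}, Schuster~\cite{Schuster2006} and
Wang~\cite{Wang2006,Wang2011,Wang2025} raised the lower bound for $c_2$
to $0.3554$, and Wang~\cite{Wang2008} also showed that $c_2<0.6779$.
Wikstr\"om~\cite{Wikstrom2026a} then proved
\[
    c_2\geq0.4263
\]
from Wang's estimate for circle means and several thousand moment
inequalities certified in ball arithmetic.  In a second
paper~\cite{Wikstrom2026b} he used the Hardy spaces of the annulus to
reach $0.52755$, again with a computer certificate.  The lightest
argument there that passes $0.4263$ gives $0.45$.  It represents
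$1/(k+1)$ by a Stieltjes integral whose density has two fitted
parameters, and checks in ball arithmetic that this density is positive.
With sixteen fitted parameters the same argument gives $0.50$.

The purpose of this note is to prove $c_2\geq0.4263$ by hand.  We do
not recover the record $0.52755$, but the argument does give the
following stronger form of the theorem of~\cite{Wikstrom2026a}.

\begin{theorem}\label{thm:main}
Every $c\in(0,1/2]$ is admissible, so that
\[
    c_2\geq\tfrac12.
\]
In particular, $\norm{f}_{A^2}\leq\norm{g}_{A^2}$ whenever
$f,g\in A^2(\D)$ satisfy $\abs{f}\leq\abs{g}$ on $0.4263<\abs{z}<1$.
\end{theorem}

The proof rests on an identity of the form
\begin{equation}\label{eq:identity}
    k+1=\sum_{n\geq0}\frac{m_n}{1+p_nc^{2k}},
    \qquad k=0,1,2,\ldots,
\end{equation}
with $m_n,p_n\geq0$.  Such an identity splits $g$ into pieces, each of
which is measured in a norm with weights $1+p_nc^{2k}$.  Multiplication
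by $f/g$ does not increase these norms, and the Cauchy--Schwarz
inequality puts the pieces back together without loss.

The use of these norms, and the plan of reducing the theorem to an
exact positive representation of a sequence, are due to
Wikstr\"om~\cite{Wikstrom2026b}.  The splitting is the quadratic
$J$-method from the interpolation theory of Hilbert spaces;
see~\cite{Donoghue1967,Ameur2014}.  Our contribution is to represent
$k+1$ in place of $1/(k+1)$, and to solve \eqref{eq:identity}
explicitly.  Since $k+1$ has constant differences, a solution can be
found by telescoping, and its positivity comes down to the alternating
series test.  No result from the cited papers is used in the proof.

\subsection*{Tool and computational resource disclosure}
This note was prepared by Claude, an AI model made by Anthropic.  None
of its steps depends on machine computation.

\section{An annular estimate}

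We begin with a standard property of the Hardy norms of an annulus,
which is also the starting point of~\cite[Section~2]{Wikstrom2026b}.

\begin{proposition}\label{prop:annulus}
Let $\omega$ be holomorphic with $\abs{\omega}\leq1$ on $c<\abs{z}<1$,
and let $u(z)=\sum_{k\geq0}u_kz^k$ be holomorphic in $\D$.  Denote by
$v_k$, $k\in\mathbb Z$, the Laurent coefficients of $\omega u$ in the
annulus.  Then, for every $p\geq0$,
\[
    \sum_{k\geq0}(1+pc^{2k})\abs{v_k}^2
    \leq\sum_{k\geq0}(1+pc^{2k})\abs{u_k}^2.
\]
\end{proposition}

\begin{proof}
Let $c<r<1$.  Since $\abs{\omega u}\leq\abs{u}$ on the circle
$\abs{z}=r$, Parseval's identity gives
\[
    \sum_{k\geq0}\abs{v_k}^2r^{2k}\leq\sum_{k\geq0}\abs{u_k}^2r^{2k},
\]
where we have dropped the terms with $k<0$ on the left.  Let $r\to1$,
and separately $r\to c$.  Then add the first inequality so obtained to
$p$ times the second.
\end{proof}

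\section{A splitting lemma}

\begin{lemma}\label{lem:splitting}
Let $0<c<1$.  If \eqref{eq:identity} holds for some numbers
$m_n,p_n\geq0$, then $c$ is admissible.
\end{lemma}

\begin{proof}
Let $f=\sum a_kz^k$ and $g=\sum b_kz^k$ in $A^2(\D)$ satisfy
\eqref{eq:domination}.  We may assume $g\not\equiv0$.  The
singularities of $\omega=f/g$ in the annulus are removable, and
$\abs{\omega}\leq1$ there.  Put $w_{nk}=1+p_nc^{2k}$ and
\[
    g_n(z)=\sum_{k\geq0}\frac{b_k}{(k+1)w_{nk}}\,z^k,
    \qquad z\in\D.
\]
By \eqref{eq:identity} we have $g=\sum_nm_ng_n$.  The convergence is
uniform on each circle $\abs{z}=r<1$, because the moduli of the terms of
the double series add up to $\sum_k\abs{b_k}r^k$.  Thus
$f=\sum_nm_n\omega g_n$ uniformly on each such circle in the annulus.
If $a_{nk}$ denotes the $k$th Laurent coefficient of $\omega g_n$, it
follows that $a_k=\sum_nm_na_{nk}$ for $k\geq0$.  The Cauchy--Schwarz
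inequality and \eqref{eq:identity} now give
\[
    \abs{a_k}^2
    \leq\sum_{n\geq0}\frac{m_n}{w_{nk}}\cdot
        \sum_{n\geq0}m_nw_{nk}\abs{a_{nk}}^2
    =(k+1)\sum_{n\geq0}m_nw_{nk}\abs{a_{nk}}^2.
\]
Divide by $k+1$, sum over $k\geq0$, and apply
Proposition~\ref{prop:annulus} with $u=g_n$ and $p=p_n$:
\[
    \norm{f}_{A^2}^2
    \leq\sum_{n\geq0}m_n\sum_{k\geq0}w_{nk}\abs{a_{nk}}^2
    \leq\sum_{k\geq0}\frac{\abs{b_k}^2}{(k+1)^2}
        \sum_{n\geq0}\frac{m_n}{w_{nk}}.
\]
By \eqref{eq:identity} once more, the last expression is
$\norm{g}_{A^2}^2$.
\end{proof}

\section{An explicit partial fraction expansion}

From now on $c=1/2$.  Consider the convergent product
\begin{equation}\label{eq:H}
    H(x)=\prod_{i\geq1}\frac{4^i-x}{4^i+2x},\qquad x\geq0,
\end{equation}
which vanishes at $x=4,4^2,4^3,\ldots$.  For integers $n\neq0$ let
\[
    \rho(n)=\frac{4^n+\frac12}{4^n-1}.
\]
Then $\rho(n)>1$ for $n\geq1$, and $P=\prod_{n\geq1}\rho(n)$ is finite.
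For $n\leq-1$ we have $4^n\leq\frac14$, and hence $-1\leq\rho(n)<0$.
Therefore the numbers
\[
    h_j=\frac32\,P\prod_{n=1}^{j-1}\rho(-n),\qquad j\geq1,
\]
alternate in sign, with
\begin{equation}\label{eq:alternating}
    h_1>0,\qquad \abs{h_1}\geq\abs{h_2}\geq\abs{h_3}\geq\cdots.
\end{equation}

\begin{lemma}\label{lem:partial-fractions}
For every $x\geq0$,
\[
    1-H(x)=\sum_{j\geq1}h_j\,\frac{2x}{4^j+2x}.
\]
\end{lemma}

\begin{proof}
Let $H_N$ be the product of the first $N$ factors in \eqref{eq:H}.  The
rational function $1-H_N$ vanishes at $0$, is finite at $\infty$, and
has only the simple poles $-4^j/2$, $1\leq j\leq N$.  It can therefore
be written as
\[
    1-H_N(x)=\sum_{j=1}^Nh_{j,N}\,\frac{2x}{4^j+2x}.
\]
Multiplying by $4^j+2x$ and setting $x=-4^j/2$, we find
\[
    h_{j,N}
    =\frac32\prod_{\substack{1\leq i\leq N\\ i\neq j}}
        \frac{4^i+4^j/2}{4^i-4^j}
    =\frac32\prod_{n=1}^{N-j}\rho(n)\prod_{n=1}^{j-1}\rho(-n).
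\]
So $\abs{h_{j,N}}\leq h_1$, and $h_{j,N}\to h_j$ as $N\to\infty$.  The
lemma follows by dominated convergence.
\end{proof}

\section{Verification of the identity}

For $n\geq1$ set
\[
    m_n=h_1+\dots+h_n,\qquad p_n=4^n/2.
\]
Since the $h_j$ alternate in sign and satisfy \eqref{eq:alternating},
every $m_n$ is nonnegative.

\subsection{The telescoping sum}

For $x\geq0$ define
\[
    U(x)=\sum_{l\geq0}\bigl(1-H(4^{-l}x)\bigr).
\]
Insert Lemma~\ref{lem:partial-fractions} and collect the terms with
$j+l=n$.  The $h_j$ are bounded, so the double series converges
absolutely, and
\begin{equation}\label{eq:U-series}
    U(x)=\sum_{l\geq0}\sum_{j\geq1}h_j\,\frac{2x}{4^{j+l}+2x}
        =\sum_{n\geq1}m_n\,\frac{x}{x+p_n}.
\end{equation}
Directly from the definition, $U(x)-U(x/4)=1-H(x)$.  As $H(4^k)=0$ for
$k\geq1$, this yields
\begin{equation}\label{eq:U-values}
    U(4^k)=U(1)+k,\qquad k=0,1,2,\ldots.
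\end{equation}

\subsection{The constant term}

It remains to show that $U(1)\leq1$.  For $0\leq x\leq1$, the $i$th
factor in \eqref{eq:H} lies between $1-3x/4^i$ and $1$.  The inequality
$\prod(1-t_i)\geq1-\sum t_i$, valid for $0\leq t_i\leq1$, gives
\[
    1-H(x)\leq\sum_{i\geq1}\frac{3x}{4^i}=x,\qquad 0\leq x\leq1.
\]
Splitting off the first factor at $x=1$, we also get
$H(1)=\frac12H(\frac14)\geq\frac38$.  Consequently
\[
    U(1)\leq\frac58+\sum_{l\geq1}4^{-l}=\frac58+\frac13<1.
\]

Put $m_0=1-U(1)>0$ and $p_0=0$.  By \eqref{eq:U-values} and
\eqref{eq:U-series},
\[
    k+1=m_0+U(4^k)=\sum_{n\geq0}\frac{m_n}{1+p_n4^{-k}},
    \qquad k=0,1,2,\ldots.
\]
This is \eqref{eq:identity} for $c=1/2$, so $1/2$ is admissible by
Lemma~\ref{lem:splitting}.  If \eqref{eq:domination} holds for some
$c\leq1/2$, then it holds for $c=1/2$, and Theorem~\ref{thm:main}
follows.\qed

\begin{remark}
The difference equation for $U$ is a variant of the one satisfied by
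Euler's $q$-logarithm, which interpolates the integers along a geometric
progression; see~\cite{KoelinkVanAssche2009}.  Euler's function
corresponds to the product $\prod_{i\geq1}(1-x/4^i)$ in place of $H$,
and is entire.  The denominators in \eqref{eq:H} supply the poles that
\eqref{eq:identity} requires.  A product vanishing on the progression
also appears in~\cite[Section~3]{Wikstrom2026b}, where it serves to
remove a pole from the reciprocal of a logarithm.
\end{remark}

\begin{thebibliography}{99}

\bibitem{Ameur2014}
Y. Ameur,
\emph{Interpolation between Hilbert spaces},
arXiv:1401.6090.

\bibitem{Donoghue1967}
W.~F. Donoghue, Jr.,
\emph{The interpolation of quadratic norms},
Acta Math. \textbf{118} (1967), 251--270.

\bibitem{Hayman1999}
W.~K. Hayman,
\emph{On a conjecture of Korenblum},
Analysis (Munich) \textbf{19} (1999), no.~2, 195--205.

\bibitem{Hinkkanen1999}
A. Hinkkanen,
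\emph{On a maximum principle in Bergman space},
J. Anal. Math. \textbf{79} (1999), 335--344.

\bibitem{KoelinkVanAssche2009}
E. Koelink and W. Van Assche,
\emph{Leonhard Euler and a $q$-analogue of the logarithm},
Proc. Amer. Math. Soc. \textbf{137} (2009), 1663--1676;
arXiv:0709.1788.

\bibitem{Korenblum1991}
B. Korenblum,
\emph{A maximum principle for the Bergman space},
Publ. Mat. \textbf{35} (1991), no.~2, 479--486.

\bibitem{Schuster2006}
A. Schuster,
\emph{The maximum principle for the Bergman space and the M\"obius
pseudodistance for the annulus},
Proc. Amer. Math. Soc. \textbf{134} (2006), no.~12, 3525--3530.

\bibitem{Wang2006}
C. Wang,
\emph{On Korenblum's maximum principle},
Proc. Amer. Math. Soc. \textbf{134} (2006), no.~7, 2061--2066.

\bibitem{Wang2008}
C. Wang,
\emph{Domination in the Bergman space and Korenblum's constant},
Integral Equations Operator Theory \textbf{61} (2008), no.~3, 423--432.

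\bibitem{Wang2011}
C. Wang,
\emph{Some results on Korenblum's maximum principle},
J. Math. Anal. Appl. \textbf{373} (2011), no.~2, 393--398.

\bibitem{Wang2025}
C. Wang,
\emph{A lower bound on Korenblum's constant},
Proc. Amer. Math. Soc. \textbf{153} (2025), no.~3, 1209--1214.

\bibitem{Wikstrom2026a}
F. Wikstr\"om,
\emph{Moment duality and an improved lower bound for Korenblum's
constant},
arXiv:2607.17748 (2026).

\bibitem{Wikstrom2026b}
F. Wikstr\"om,
\emph{Contractive multipliers on annular Hardy spaces and Korenblum's
constant},
arXiv:2611.39110 (2026).

\end{thebibliography}
\end{document}
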